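\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}

\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\fp{{\mathbb F}_p}
\def\fq{{\mathbb F}_q}
\def\gg{\mathfrak g}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ha}{{\textstyle\frac12}}

\title{The quadratic threshold for algebraic curves with many automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX$ be an algebraic curve of genus $\gg\ge 2$ over an algebraically closed field of odd characteristic $p$. Henn listed the curves with at least $8\gg^3$ automorphisms, and much later work has aimed at lowering this bound. We show that $2$ is the exponent at which the classification problem changes its nature. If $\cX$ has a solvable automorphism group of order greater than $252\gg^2$, then $\cX$ has an equation $L(y)=xR(x)$ with additive polynomials $L$ and $R$. Together with recent results of Tafazolian, this shows that for $\gg\ge4$ and $N\ge 500\gg^2$ the locus of curves with at least $N$ automorphisms has only unirational components. In contrast, for each $\varepsilon>0$, \emph{every} variety of positive dimension over $\overline{\F}_p$ is birational, up to a purely inseparable map, to a component of such a locus with $N>\gg^{2-\varepsilon}$. Already for $N=c\gg^2$ with a small constant $c$, any prescribed curve is dominated by a component for infinitely many $\gg$. The proofs use Artin--Schreier theory and almost invariant subspaces of finitely generated fields.
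\end{abstract}

\section{Introduction}

In characteristic zero, a curve of genus $\gg\ge2$ has at most $84(\gg-1)$ automorphisms. In characteristic $p>0$ the order of $\aut(\cX)$ can grow like $\gg^4$, but the curves which come near this size are few and have simple equations. Stichtenoth \cite{st} showed that $|\aut(\cX)|\ge16\gg^4$ only occurs for Hermitian curves, and Henn \cite{henn} found that four families account for all curves with $|\aut(\cX)|\ge 8\gg^3$.

Later work has reached groups of quadratic order. For a $p$-group $S$, Lehr and Matignon \cite{lm} classified the actions with $|S|\ge 4\gg^2/(p-1)^2$, and Matignon and Rocher \cite{mr,ro} those with $|S|\ge4\gg^2/(p^2-1)^2$. For odd $p$, Giulietti and Korchm\'aros \cite{gk} proved that a solvable group of order greater than $252\gg^2$ fixes a point and forces the $p$-rank to be zero. For even $\gg$ and non-solvable $G$ of order greater than $900\gg^2$, they also determined the subgroup $p(G)$ generated by the $p$-subgroups of $G$. After further progress by Montanucci \cite{mo}, Tafazolian \cite{ta1,ta2} has shown that $500\gg^2$ automorphisms force zero $p$-rank in every genus, and has listed the zero $p$-rank curves on which a group of order greater than $24\gg(\gg-1)$ has no fixed point.

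It was suggested in \cite{gk} that many more curves with about $c\gg^2$ automorphisms should exist. The problem we address is how many there are, and how far the bound $8\gg^3$ can be lowered while a description by explicit families remains possible.

To make this precise, put $\F=\overline{\F}_p$ and let $\cM_\gg$ be the coarse moduli space of curves of genus $\gg$ over $\F$. For a real number $N$, the set
$$\cM_\gg(N)=\{[\cX]\in\cM_\gg \mid |\aut(\cX)|\ge N\}$$
is closed, and its irreducible components are the maximal families of curves with at least $N$ automorphisms. A family given by equations with free coefficients is unirational. Our first result says that above a quadratic bound there are no other components. Throughout the paper $p$ is \textbf{odd}, and varieties are irreducible.

\begin{theorem}\label{thA}
Let $G$ be a solvable automorphism group of a curve $\cX$ of genus $\gg\ge2$ with $|G|>252\gg^2$. Then, for some power $q$ of $p$, the curve $\cX$ has an equation
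$$L(y)=\sum_{i} a_ix^{1+q^i},$$
where $L$ is a monic separable additive polynomial whose roots lie in $\fq$. Furthermore, if $\gg\ge4$ and $N\ge500\gg^2$, then every irreducible component of $\cM_\gg(N)$ is unirational.
\end{theorem}

The two main results show that immediately below this bound the components are subject to no restriction.

\begin{theorem}\label{thB}
Let $Z$ be a variety of positive dimension over $\F$, and let $\varepsilon>0$. For infinitely many $\gg$ there are an integer $N>\gg^{2-\varepsilon}$ and an irreducible component $\cC$ of $\cM_\gg(N)$ such that the function fields of $\cC$ and $Z$ have $\F$-isomorphic perfect closures.
\end{theorem}

No affine factor is added to $Z$ in Theorem \ref{thB}. For instance, if $Z$ is an abelian variety, then $\cC$ is not even uniruled. In Theorem \ref{thB} the number $N$ is chosen together with the curves. If the bound is prescribed in advance, we have the following.

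\begin{theorem}\label{thC}
For every variety $Z$ of dimension $d\ge1$ over $\F$ there is a constant $c>0$ with the following property. Let $\varphi$ be a positive function such that $\varphi(\gg)/\gg\to\infty$, the ratio $\varphi(\gg)/\gg^2$ is non-increasing, and
$$\varphi(\gg)\le \gg^2\,p^{-c(\log \gg)^{1-1/d}}\quad\mbox{for all large }\gg.$$
Then, for infinitely many $\gg$, some irreducible component of $\cM_\gg(\varphi(\gg))$ has a dominant rational map to $Z$.
\end{theorem}

Theorem \ref{thC} applies to $\varphi(\gg)=\gg^\theta$ for every $1<\theta<2$ and every $Z$. When $Z$ is a curve, it applies to every small constant multiple of $\gg^2$, which confirms the suggestion in \cite{gk}. For example, $\cM_\gg(p^{-7}\gg^2)$ has a non-unirational component for infinitely many $\gg$; see Section \ref{examples}. Hence the second assertion of Theorem \ref{thA} is sharp up to a factor depending only on $p$.

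The problem of determining $p(G)$ behaves in the same way. Every infinite finitely generated field of characteristic $p$ can be recovered from the abstract group $p(G)$ of a curve with $|G|>\gg^{2-\varepsilon}$; see Proposition \ref{groups}.

We do not treat $p=2$, and we do not claim that the constants are optimal. The preprints \cite{ta1,ta2}, which depend on the classification of finite simple groups, are used only for the second assertion of Theorem \ref{thA}.

The curves behind Theorems \ref{thB} and \ref{thC} are fibre products of Artin--Schreier curves of the kind studied by van der Geer and van der Vlugt \cite{gv1,gv2}. In particular they are supersingular, and they are Katz--Gabber covers. The idea is the following. Let $W$ and $V$ be finite additive subgroups of the ground field, and let $WV$ be the span of their products. Take the fibre product of all the curves
$$y^p-y=ax^2\quad(a\in W),\qquad z^p-z=bx\quad (b\in WV).$$
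Its genus is about $\ha|W||WV|$, and every translation of $x$ by an element of $V$ lifts to it. It therefore has almost $\gg^2$ automorphisms whenever $V$ is large and $WV$ is not much larger than $V$. Such subspaces exist in every finitely generated field, and the commutator map of the automorphism group records their multiplication table.

Several ingredients have precedents. Universality theorems for moduli spaces go back to Mn\"ev \cite{mn} and Vakil \cite{va}; see also \cite{ddh} for Hurwitz spaces in characteristic zero. Varieties are encoded by the multiplication maps of a coordinate ring in \cite{re}, and an elliptic curve is encoded by a commutator map in \cite{ds}. Our almost invariant subspaces are linear analogues of F\o lner sets, as in \cite{el}. The adjustment of the genus in the proof of Theorem \ref{thC} is a form of the additive base change in \cite[Section 3]{mr}.

Section \ref{sec2} collects the results we quote, and Section \ref{sec3} proves Theorem \ref{thA}. In Section \ref{sec4} we determine the automorphism groups and the equivariant deformations of the fibre products. Section \ref{sec5} shows how they detect a given field. Theorems \ref{thB} and \ref{thC} are proved in Sections \ref{sec6} and \ref{sec7}, and Section \ref{examples} gives examples.

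\section{Background and Preliminary Results}\label{sec2}

A curve is projective, non-singular and irreducible. The letters $\K$ and $\Omega$ denote algebraically closed fields containing $\F$, and $K^{\perf}$ is the perfect closure of a field $K$. Subspaces, spans, dimensions and linear maps are over $\fp$ unless otherwise stated.

Let $H$ be a $p$-subgroup of $\aut(\cX)$ whose only short orbit is a fixed point $P$, and let $H_P^{(i)}$ be its ramification groups. The Hurwitz genus formula reads
\begin{equation}\label{hurwitz}
2\gg=2|H|\,\gg(\cX/H)+\sum_{i\ge2}\bigl(|H_P^{(i)}|-1\bigr).
\end{equation}

\begin{result}[Stichtenoth \cite{st}; see Theorems 11.49, 11.60 and 11.78 in \cite{hkt}]\label{resst}
Let $\gg\ge2$ and let $G\le\aut(\cX)$ fix a point $P$. Then $G=S\rtimes C$, where $S$ is a $p$-group and $C$ is a cyclic group of order prime to $p$, with $|C|\le4\gg+2$. Put $D=S_P^{(2)}$. Then either $|S|\le\frac{p}{p-1}\gg$, or all of the following hold: $\{P\}$ is the only short orbit of $S$, the curves $\cX/S$ and $\cX/D$ are rational, and
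$$|S|\le \frac{4|D|}{(|D|-1)^2}\,\gg^2.$$
\end{result}

\begin{result}[Giulietti and Korchm\'aros; Theorem 1.1 in \cite{gk}]\label{resgk}
If $\gg\ge 2$, a solvable subgroup of $\aut(\cX)$ of order greater than $252\gg^2$ fixes a point.
\end{result}

\begin{result}[Tafazolian; Theorem 1.1 in \cite{ta1} and Theorem 1.1 in \cite{ta2}]\label{resta}
Let $\gg\ge4$ and $|\aut(\cX)|\ge500\gg^2$. Then $\cX$ has zero $p$-rank. If $\aut(\cX)$ fixes no point, then $\cX$ belongs to one of three explicit families of curves defined over $\fp$.
\end{result}

For $f,f'\in\K[x]$, write $f\equiv f'$ if $f-f'=h^p-h$ for some $h\in\K[x]$. Each class contains a unique \emph{reduced} polynomial, that is, one whose exponents are all prime to $p$. For a finite space $\cF$ of reduced polynomials, $\cX(\cF)$ denotes the curve whose function field is generated over $\K(x)$ by the solutions of $y^p-y=f(x)$ with $f\in\cF$.

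\begin{result}[Artin--Schreier theory; see \cite{gs}]\label{resas}
The cover $\cX(\cF)\to\mathbb P^1$ is Galois with group $A=\mathrm{Hom}(\cF,\fp)$. It is totally ramified at $\infty$ and unramified elsewhere. Its intermediate covers correspond to the subspaces of $\cF$, and
\begin{equation}\label{genus}
2\gg(\cX(\cF))=\sum_{0\ne f\in\cF}(\deg f-1).
\end{equation}
An affine substitution in $x$ lifts to $\cX(\cF)$ if and only if it preserves $\cF$ up to $\equiv$.
\end{result}

For $f=bx+\sum_{i\ge0}a_ix^{1+p^i}$ we have
\begin{equation}\label{sharp}
f(x+w)-f(x)\equiv f^\sharp(w)\,x,\qquad\mbox{where}\quad f^\sharp(w)=\sum_i\bigl(a_iw^{p^i}+(a_iw)^{1/p^i}\bigr).
\end{equation}
If $\deg f=1+p^j$, then $f^\sharp(w)^{p^j}$ is a separable additive polynomial of degree $p^{2j}$. Hence $|\ker f^\sharp|=(\deg f-1)^2$.

\begin{result}[Lehr and Matignon \cite{lm}; see also Proposition 2.5 in \cite{mr}]\label{reslm}
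Let $f$ be a reduced polynomial such that $y^p-y=f(x)$ has genus at least $2$. If $f(x+w)\equiv f(x)$ for more than $\deg f-1$ values of $w$, then $f=bx+\sum_i a_ix^{1+p^i}$.
\end{result}

A curve $\cX$ over $\K$ determines a point $[\cX]$ of the scheme $\cM_\gg$. Let $\kappa(\cX)\subseteq\K$ be its residue field. For $\sigma\in\aut(\K|\F)$, the conjugate curve $\cX^\sigma$ is isomorphic to $\cX$ exactly when $\sigma$ fixes $\kappa(\cX)$ element-wise. Therefore
\begin{equation}\label{moduli}
\kappa(\cX)^{\perf}\mbox{ is the fixed field of }\{\sigma\in\aut(\K|\F)\mid \cX^\sigma\cong\cX\}.
\end{equation}

\begin{result}[Specialization; see Theorem 1.11 and Corollary 2.7 in \cite{dm}]\label{resdm}
Let $\gg\ge 2$. The sets $\cM_\gg(N)$ are closed. Let $\cC$ be an irreducible closed subset of $\cM_\gg$ containing $[\cX]$. After enlarging $\K$, there is a smooth projective curve $\mathfrak X$ over $\cO=\K[[\pi]]$ with special fibre $\cX$, whose generic fibre maps to the generic point of $\cC$. After a finite extension of $\cO$, the automorphism group of the geometric generic fibre acts on $\mathfrak X$, and it acts faithfully on $\cX$.
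\end{result}

\begin{result}[Quotients; see Proposition 10.3.48 in \cite{liu}]\label{resquot}
Let a finite group $H$ act on a smooth projective curve $\mathfrak X$ over $\cO$, faithfully on the special fibre. Then $\mathfrak X/H$ is smooth over $\cO$. By comparison of degrees, its fibres are the quotients of the fibres of $\mathfrak X$.
\end{result}

\section{Solvable automorphism groups above the quadratic threshold}\label{sec3}

This section proves Theorem \ref{thA}. Let $G$ be solvable with $|G|>252\gg^2$. By Result \ref{resgk} it fixes a point, and we use the notation of Result \ref{resst}. The first alternative there would give $|G|\le\frac32\gg(4\gg+2)$, so the second one holds.

Put $\delta=|D|$ and $m=|C|$. Then $\delta\ge3$ and $|S|\le9\gg^2/\delta$, whence $m>28\delta$. Let $C_0$ be the centralizer of $D$ in $C$, and put $m_0=|C_0|$. The group $C/C_0$ is cyclic of order prime to $p$ and acts faithfully on the Frattini quotient of $D$. Its order is therefore less than $\delta$, and
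\begin{equation}\label{m0}
m_0>m/\delta>28.
\end{equation}

\begin{lemma}\label{central}
$D$ is a proper, central, elementary abelian subgroup of $S$.
\end{lemma}
\begin{proof}
We first show that $[S,C_0]=S$. Otherwise $[S,C_0]$ lies in a normal subgroup $H$ of index $p$ in $S$. Choose a coordinate $z$ on $\cX/S$, with its pole under $P$, on which $C_0$ acts by scalars. The cover $\cX/H\to\cX/S$ is given by $y^p-y=h(z)$ with $h$ reduced. As $C_0$ centralizes $S/H$, the polynomial $h$ is $C_0$-invariant, and so $\deg h\ge m_0$. By (\ref{hurwitz}),
$$\gg\ge \frac{|S|}{p}\cdot\frac{(p-1)(m_0-1)}{2}\ge\frac{|S|m_0}{4},\qquad \delta\le2\gg+1\le3\gg.$$
Thus $|G|<|S|m_0\delta\le12\gg^2$, a contradiction.

The centralizer of $D$ is normal in $G$ and contains $C_0$, so it contains $[S,C_0]=S$. Hence $D$ is central. Also $D\neq S$, because $[D,C_0]=1$. By coprime action, $C_0$ has no non-trivial fixed element in $S/S'$, so that $D\le S'$. Finally, $S/D$ is a group of translations of the rational curve $\cX/D$, and is elementary abelian. Therefore $D=S'$, and $[a,b]^p=[a^p,b]=1$ for all $a,b\in S$.
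\end{proof}

Choose a coordinate $x$ on $\cX/D$ such that $C$ acts by $x\mapsto\zeta x$ with $\zeta^m=1$. Then $S/D$ acts by translations through a non-zero subspace $V$ of $\K$. Since $V$ is stable under the $m$-th roots of unity, $m<|V|$. By Lemma \ref{central}, $\cX=\cX(\cF)$ with $|\cF|=\delta$, and every $f\in\cF$ satisfies
\begin{equation}\label{inv}
f(x+w)\equiv f(x)\quad(w\in V),\qquad f(\zeta x)=f(x)\quad(\zeta^{m_0}=1).
\end{equation}

\begin{proposition}\label{form}
There are a power $q$ of $p$, a subspace $\Lambda$ of $\fq$ containing $1$, and a polynomial $f=\sum_ia_ix^{1+q^i}$ such that $\cF=\Lambda f$ and $V=\ker f^\sharp$.
\end{proposition}
\begin{proof}
Take $f\in\cF$ of maximal degree $\ell$. At least $\frac23\delta$ elements of $\cF$ have degree $\ell$, so $\gg\ge\delta(\ell-1)/3$ by (\ref{genus}). Since $|G|=\delta|V|m>252\gg^2$, we obtain
\begin{equation}\label{Vm}
|V|\,m>28\,\delta\,(\ell-1)^2.
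\end{equation}
As $m<|V|$, this gives $|V|>\ell-1$. By (\ref{inv}), every non-zero element of $\cF$ has degree at least $m_0$ and has no linear term. Result \ref{reslm} now shows that each has the form $\sum_ib_ix^{1+p^i}$.

By (\ref{m0}) and (\ref{Vm}), the index of $V$ in $\ker f^\sharp$ is less than $m_0$. Both groups are vector spaces over the finite field generated by the $m_0$-th roots of unity, and this field has more than $m_0$ elements. Hence $V=\ker f^\sharp$.

Let $0\ne h\in\cF$. Since $V\subseteq\ker h^\sharp$ and $\deg h\le\ell$, we have $\deg h=\ell$ and $\ker h^\sharp=V$. Thus $h^\sharp=cf^\sharp$ for some $c\in\K$. Comparing coefficients in (\ref{sharp}) gives $h=cf$, and $c^{p^i}=c$ whenever $x^{1+p^i}$ occurs in $f$. The claim follows with $q=p^e$, where $e$ is the greatest common divisor of these indices $i$.
\end{proof}

By Proposition \ref{form}, $\cX$ is the quotient of the curve $y^q-y=f(x)$ by a group of translations $y\mapsto y+b$ with $b\in\fq$. This is the first assertion of Theorem \ref{thA}.

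For the second, let $\cC$ be a component of $\cM_\gg(N)$ with $\gg\ge 4$ and $N\ge500\gg^2$. Let $\cX$ be its geometric generic curve and put $G=\aut(\cX)$. If $G$ fixes no point, then $\cC$ is a point by Result \ref{resta}. Otherwise $G$ is solvable, and $\cX$ has an equation $L(y)=f(x)$ as above.

Keep $L$ and the exponents occurring in $f$ fixed, and let the non-zero coefficients of $f$ vary over a torus $T$. Since $\deg L=\delta$ and $\ell$ are coprime, the closures of these curves in the weighted projective plane $\mathbb P(\delta,\ell,1)$ form a smooth family. This gives a morphism $T\to\cM_\gg$ whose image contains $[\cX]$.

For $\zeta^m=1$ we have $f(\zeta x)=c_\zeta f(x)$ with $c_\zeta\Lambda=\Lambda$, and this condition depends only on the exponents in $f$. Moreover $(cf)^\sharp=cf^\sharp$ for $c\in\fq$. Hence each member of the family has at least $\delta(\ell-1)^2m=|G|$ automorphisms. So $T$ maps into $\cM_\gg(N)$ and dominates $\cC$. This completes the proof of Theorem \ref{thA}.

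\section{Automorphism groups and deformations of some Artin--Schreier covers}\label{sec4}

From now on $\cF$ is a finite subspace of $\K x+\K x^2+\K x^{p+1}$. Let $Q$ be its projection to $\K x^2+\K x^{p+1}$, and put
$$U=\{b\in\K\mid bx\in\cF\},\qquad V=\{w\in\K\mid f^\sharp(w)\in U\mbox{ for all }f\in Q\}.$$
The dimensions of $Q$, $U$, $V$ are denoted by $n$, $u$, $v$. For a subspace $V'$ of $\K$, we write $Q^\sharp(V')$ for the span of all $f^\sharp(w)$ with $f\in Q$ and $w\in V'$. By (\ref{sharp}),
\begin{equation}\label{sharp2}
(\ha ax^2+bx^{p+1})^\sharp(w)=aw+bw^p+(bw)^{1/p}.
\end{equation}
We call $\cF$ \emph{split} if $\cF=Q\oplus Ux$. We call it \emph{admissible} if $u\ge2n$, if $V\ne0$, and if $Q$ contains non-zero elements $ax^2$ and $a'x^2$ with $a'/a$ transcendental over $\fp$.

\begin{proposition}\label{aut}
Let $\cF$ be admissible. Put $\cX=\cX(\cF)$ and $G=\aut(\cX)$, and let $A$ be the Galois group of $\cX$ over the $x$-line.
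\begin{itemize}
\item[\rm(i)] $G$ has a normal Sylow $p$-subgroup $S$. It consists of the lifts of the translations by elements of $V$, and $|S|=p^{n+u+v}$.
\item[\rm(ii)] $A$ is the unique abelian subgroup of $S$ of maximal order.
\item[\rm(iii)] If $\cF'$ is admissible and $\cX(\cF')\cong\cX$, then $Q'=Q(\tau x)$ and $U'=\tau U$ for some $\tau\in\K^*$.
\item[\rm(iv)] If $\cF$ is split, then $G/S\cong\{\tau\in\K^*\mid Q(\tau x)=Q,\ \tau U=U\}$. This group contains $\fp^*$.
\end{itemize}
\end{proposition}
\begin{proof}
By (\ref{genus}), the function field of $\cX(Ux)$ is rational, say $\K(z)$, where $z$ has its pole over $x=\infty$. It has index $p^n$ in $\K(\cX)$. Again by (\ref{genus}), every larger subfield has genus at least $p^u(p-1)/2\ge p^{2n}$. For $\alpha\in G$, Riemann's inequality bounds the genus of $\K(z,\alpha(z))$ by $(p^n-1)^2$. Hence $G$ preserves $\K(z)$. It therefore fixes the only point which ramifies over $\K(z)$, and its Sylow $p$-subgroup $S$ is normal.

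The group $S$ acts on $\K(z)$ by translations. These commute with the Galois group of $\K(z)|\K(x)$, which also consists of translations. So $S$ preserves $\K(x)$ and acts on it by translations. By Result \ref{resas} and (\ref{sharp}), the translation by $w$ lifts exactly when $w\in V$. This proves (i).

Let $A'$ be an abelian subgroup of $S$ whose image $V'$ in $V=S/A$ is non-zero. The action of $w\in V$ on $A$ is dual to $f\mapsto f+f^\sharp(w)x$. Since $A'\cap A$ is fixed by $V'$, it annihilates $Q^\sharp(V')x$, and hence
$$|A'|\le |A|\,|V'|/|Q^\sharp(V')|.$$
Now $Q^\sharp(V')$ contains $aV'$ and $a'V'$. These are distinct, because $a'/a$ is transcendental. Thus $|A'|<|A|$, which proves (ii).

By (i) and (ii), an isomorphism between $\cX(\cF')$ and $\cX$ matches their Galois groups over the $x$-lines. It therefore induces a substitution $x\mapsto\tau x+w$ which carries $\cF$ to $\cF'$ up to $\equiv$. By (\ref{sharp}), a translation changes neither $Q$ nor $U$. This gives (iii). For $\cF'=\cF$ it also gives (iv), since a split $\cF$ is determined by $Q$ and $U$.
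\end{proof}

A \emph{realization} of $(Q,V,U)$ in $\Omega$ is a triple of injective linear maps
$$\lambda:Q\to\Omega x^2+\Omega x^{p+1},\qquad\mu:V\to\Omega,\qquad\nu:U\to\Omega$$
such that $\lambda$ preserves degrees and
\begin{equation}\label{real}
\lambda(f)^\sharp(\mu(w))=\nu(f^\sharp(w))\qquad(f\in Q,\ w\in V).
\end{equation}
We say that it \emph{specializes to the identity} if it takes values in a valuation ring of $\Omega$ whose residue field contains $\K$, and the three maps reduce to the inclusions. The next proposition shows that every deformation of $\cX$ which keeps the group $S$ comes from a realization.

\begin{proposition}\label{deform}
Let $\cF$ be admissible with $1\in V$, and put $\cX=\cX(\cF)$. Let $\cC$ be an irreducible closed subset of $\cM_\gg$ containing $[\cX]$, and let $\cX'$ be its geometric generic curve. Assume that $|\aut(\cX')|>|\aut(\cX)|/p$.
\begin{itemize}
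\item[\rm(i)] Over a suitable field $\Omega$ we have $\cX'\cong\cX(\cF')$ with $\cF'$ admissible. Here $Q'=\lambda(Q)$ and $U'=\nu(U)$ for a realization $(\lambda,\mu,\nu)$ which specializes to the identity and satisfies $\mu(1)=1$.
\item[\rm(ii)] If $\cF$ is split and $|\aut(\cX')|=|\aut(\cX)|$, then $\cF'$ may be taken to be split.
\end{itemize}
\end{proposition}
\begin{proof}
Take $\mathfrak X$ over $\cO$ as in Result \ref{resdm}, and let $\Omega$ be an algebraic closure of the fraction field of $\cO$. The group $\aut(\cX')$ is a subgroup of $G=\aut(\cX)$ of index less than $p$, so it contains $S$. By Result \ref{resquot}, $\mathfrak X/A$ is a projective line over $\cO$.

The non-trivial $p$-group $V=S/A$ has a unique fixed point on the generic fibre of this line. After a finite extension of $\cO$ this point is rational, and it specializes to $\infty$. Lift $x$ to a coordinate with its pole at this point. Then $w\in V$ acts by $x\mapsto x+\mu(w)$, where $\mu(w)\in\cO$ reduces to $w$. Dividing $x$ by $\mu(1)$, we may assume that $\mu(1)=1$.

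Regard a non-zero $f\in\cF$ as a character of $A$. By Result \ref{resquot}, the generic fibre of $\mathfrak X/\ker f$ has genus $(p-1)(\deg f-1)/2\le p(p-1)/2$. An Artin--Schreier cover of the line with $k$ branch points has genus at least $(p-1)(k-1)$. So this generic fibre has at most $(p+1)/2<p$ branch points, whereas each $V$-orbit on the affine line has at least $p$ points.

If $f\in Ux$, then the character $f$ is $V$-invariant. So is its branch locus, which therefore has no finite point. For arbitrary $f$, the conjugates of $f$ under $V$ differ from $f$ by elements of $Ux$. Hence the finite part of the branch locus is again $V$-invariant, and thus empty.

It follows that $\mathfrak X$ is an \'etale $A$-cover over the affine line $\mathbb A^1_\cO$. Each $f\in\cF$ then corresponds to an Artin--Schreier equation with right side in $\cO[x]$. Let $\tilde f\in\Omega[x]$ be its reduced representative. The map $f\mapsto\tilde f$ is linear, and $\tilde f$ has integral coefficients and reduces to $f$. Equality of the genera gives $\deg\tilde f=\deg f$. In particular $\widetilde{bx}=\nu(b)x$ for $b\in U$, where $\nu$ is linear and injective. The action of $V$ on the characters of $A$ is the same on both fibres, so
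\begin{equation}\label{equiv}
\tilde f(x+\mu(w))-\tilde f(x)\equiv\nu(f^\sharp(w))\,x\qquad(w\in V).
\end{equation}

Write $\tilde f=bx^{p+1}+h(x)$ with $\deg h<p$. By (\ref{sharp}) and (\ref{equiv}), $h(x+1)-h(x)$ has degree at most one, whence $\deg h\le2$. Put $\cF'=\{\tilde f\mid f\in\cF\}$, and let $\lambda$ be the map obtained from $f\mapsto\tilde f$ by omitting linear terms. Then $\cX'\cong\cX(\cF')$, and (\ref{equiv}) gives (\ref{real}). An element which specializes to a transcendental element is transcendental, so $\cF'$ is admissible. This proves (i).

In case (ii), a lift $\iota\in G$ of $x\mapsto-x$ also acts on $\mathfrak X$. On $\mathfrak X/A$ it induces an involution normalizing $V$. This is a map $x\mapsto-x+b$ with $b$ in the maximal ideal of $\cO$, and replacing $x$ by $x-b/2$ we may assume that $b=0$. As $\iota$ fixes each character $f\in Q$, we get $\tilde f(-x)=\tilde f(x)$. Thus $\tilde f$ has no linear term, and $\cF'$ is split.
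\end{proof}

\section{Subspaces of finitely generated fields}\label{sec5}

Let $K\subseteq\K$ be a finitely generated field of transcendence degree $d\ge1$ over $\fp$. Let $W$ be a finite subspace of $K$ which contains $1$ and generates $K$ as a field. We call $W$ \emph{rigid} if the identity is the only automorphism $\sigma$ of $K$ such that $e\,\sigma(W)=W$ for some $e\in K$.

\begin{lemma}\label{rigid}
$K$ has a rigid subspace.
\end{lemma}
\begin{proof}
Choose generators $a_1,\ldots,a_k$ of $K$ which are all transcendental over $\fp$. Let $W_0$ be the span of $1$ and of all $a_i$ and $a_i^2$. A pair $(\sigma,e)$ with $e\,\sigma(W_0)=W_0$ is determined by the permutation it induces on $W_0$. Hence these pairs form a finite set $\Sigma$. Their first entries form a finite group, and its fixed field $K_0$ is infinite.

Take a discrete valuation $\mathrm{ord}$ of $K$ which is zero on the finite set $W_0\setminus\{0\}$. For $(\sigma,e)\in\Sigma$ with $\sigma\ne1$ and for $\beta\in\fp$, the $K_0$-linear map $h\mapsto e\sigma(h)-\beta h$ is non-zero. Choose $h_0\in K$ outside the kernels of these finitely many maps. There are infinitely many $h\in K_0h_0$ with $\mathrm{ord}(h)<0$, and all but finitely many of them satisfy
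\begin{equation}\label{h}
e\sigma(h)-\beta h\notin W_0\quad\mbox{for all such }(\sigma,e)\mbox{ and }\beta.
\end{equation}
Fix such an $h$ and put $W=W_0+\fp h$.

Let $R$ be the kernel of the multiplication map $\mathrm{Sym}^2W\to K$. Applying $\mathrm{ord}$ shows that no element of $R$ involves $h$. On the other hand, $R$ contains the tensors $1\cdot a_i^2-a_i\cdot a_i$, each of rank three. Thus $W_0$ is the smallest subspace of $W$ whose symmetric square contains $R$. If $e\,\sigma(W)=W$, then the map $a\mapsto e\sigma(a)$ preserves $R$, and hence $W_0$. So $(\sigma,e)\in\Sigma$, and (\ref{h}) gives $\sigma=1$.
\end{proof}

Fix a rigid subspace $W$ with basis $1,t_1,\ldots,t_r$, where $t_1$ is transcendental. Put
$$B=\fp[t_1,\ldots,t_r],\qquad Q_0=\{\ha ax^2\mid a\in W\}.$$
Let $W^m$ be the span of the monomials of degree at most $m$ in the $t_i$, and put $h(m)=\dim W^m$. This is the Hilbert function of a projective model of $K$, so for large $m$ it is a polynomial in $m$ of degree $d$. Fix $m_1\ge2p^2$ such that the ideal of relations among the $t_i$ is generated in degree at most $m_1$.

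\begin{lemma}\label{hom}
Assume that $Q_0\subseteq Q$ and $W^{m_1}\subseteq V$, and let $(\lambda,\mu,\nu)$ be a realization in $\Omega$ with $\mu(1)=1$. Then there are $s\in\Omega^*$ and a ring homomorphism $\psi:B\to\Omega$ such that
\begin{itemize}
\item[\rm(i)] $\lambda(\ha ax^2)=\ha s\psi(a)x^2$ for $a\in W$, and $\nu(w)=s\mu(w)$ for $w\in V$;
\item[\rm(ii)] $\mu(t_iw)=\psi(t_i)\mu(w)$ whenever both $w$ and $t_iw$ lie in $V$;
\item[\rm(iii)] $\mu=\psi$ on $W^{m_1}$.
\end{itemize}
If the realization specializes to the identity, then $\psi$ is injective, and so it extends to $K^{\perf}$.
\end{lemma}
\begin{proof}
As $\lambda$ preserves degrees, we may write $\lambda(\ha x^2)=\ha sx^2$ and $\lambda(\ha t_ix^2)=\ha s\tau_ix^2$. By (\ref{sharp2}) and (\ref{real}), $\nu(w)=s\mu(w)$ and $\nu(t_iw)=s\tau_i\mu(w)$ for $w\in V$. Hence $\mu(t_iw)=\tau_i\mu(w)$ whenever $w,t_iw\in V$. By induction, $\mu$ takes each monomial of degree at most $m_1$ in the $t_i$ to the same monomial in the $\tau_i$. Since $\mu$ is linear, the $\tau_i$ satisfy the defining relations of $B$, and we put $\psi(t_i)=\tau_i$. If the realization specializes to the identity, then $\psi$ reduces to the inclusion of $B$.
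\end{proof}

\begin{lemma}\label{detect}
Let $\cF'$ be admissible over $\Omega$. Assume that $Q'\cap\Omega x^2=s\psi(W)x^2$ for some $s\in\Omega^*$ and some field embedding $\psi:K\to\Omega$. Then $\psi(K)\subseteq\kappa(\cX(\cF'))^{\perf}$.
\end{lemma}
\begin{proof}
Let $\sigma\in\aut(\Omega|\F)$ satisfy $\cX(\cF')^\sigma\cong\cX(\cF')$. By (iii) of Proposition \ref{aut}, $e\,\sigma(\psi(W))=\psi(W)$ for some $e\in\Omega$. As $1\in W$, we have $e\in\psi(W)$. The ratios of elements of $W$ generate $K$, so $\sigma$ induces an automorphism of $\psi(K)$. By rigidity this is the identity. The claim follows from (\ref{moduli}).
\end{proof}

In the next two sections, $Z$ is a variety of dimension $d\ge1$ over $\F$. We take for $K$ the function field of a model of $Z$ over a finite field $\fq$. We take for $\K$ an algebraically closed field of infinite transcendence degree over $\F(Z)=\F K$.

\section{Proof of Theorem \ref{thB}}\label{sec6}

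The scalar $s$ in Lemma \ref{hom} is a parameter which does not come from $Z$. We remove it by adjoining $x^{p+1}$ to $Q_0$. The subspace of translations must then be almost invariant under the Frobenius map $\Phi:w\mapsto w^p$ as well as under multiplication by $W$.

Take integers $J\ge1$ and $m\ge\max\{m_1,rp^{J+1}\}$, and put
$$E_j=\Phi^{-j}(W^m),\qquad E=E_0+E_1+\cdots+E_J\subseteq K^{\perf},$$
$$Q=Q_0\oplus\fp x^{p+1},\qquad U=Q^\sharp(E),\qquad\cF=Q\oplus Ux.$$
Then $n=r+2$ and $W^m\subseteq E\subseteq V\subseteq U$. In particular, $\cF$ is admissible for large $m$.

\begin{lemma}\label{folner}
For fixed $J$ and $m\to\infty$,
$$u\le\Bigl(1+\frac2{J+1}+o(1)\Bigr)\dim E.$$
\end{lemma}
\begin{proof}
By (\ref{sharp2}), $U\subseteq WE+\Phi(E)+\Phi^{-1}(E)$. Since $\Phi^j(WE_j)\subseteq W^{m+p^j}$,
$$\dim(WE/E)\le(J+1)\bigl(h(m+p^J)-h(m)\bigr)=o(h(m)),$$
and $h(m)\le\dim E$.

Let $\epsilon_j$ be the dimension of $(E_0+\cdots+E_j)/(E_0+\cdots+E_{j-1})$, with $\epsilon_0=\dim E_0$. The map $\Phi^{-1}$ induces a surjection from the $j$-th of these quotients to the next. Hence $\epsilon_0\ge\epsilon_1\ge\cdots$, and $\epsilon_{J+1}\le\dim E/(J+1)$. Both $E+\Phi^{-1}(E)$ and its image $\Phi(E)+E$ have dimension $\dim E+\epsilon_{J+1}$. Adding the three contributions gives the claim.
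\end{proof}

\begin{lemma}\label{unique}
Let $(\lambda,\mu,\nu)$ be a realization of $(Q,V,U)$ which specializes to the identity and has $\mu(1)=1$. Then there is a field embedding $\psi:K^{\perf}\to\Omega$ with $\lambda(Q)=\psi(Q)$ and $\nu(U)=\psi(U)$.
\end{lemma}
\begin{proof}
Take $s$ and $\psi$ from Lemma \ref{hom}. By part (ii) of that lemma, $\mu=\psi$ on $E_0$. Write $\lambda(x^{p+1})=\ha ax^2+bx^{p+1}$. Whenever $w$, $w^p$ and $w^{1/p}$ all lie in $E$, equation (\ref{real}) reads
\begin{equation}\label{rec}
a\mu(w)+b\mu(w)^p+(b\mu(w))^{1/p}=s\mu(w^p)+s\mu(w^{1/p}).
\end{equation}
Put $\tau=\psi(t_1)$. For $w=t_1^{pi}$ with $i=0,1,2$, this gives
$$(b^{1/p}-s)\tau^i+a\tau^{pi}+(b-s)\tau^{p^2i}=0.$$
Since $\tau$, $\tau^p$ and $\tau^{p^2}$ are distinct, the Vandermonde determinant is non-zero. Thus $a=0$ and $b=s\in\fp^*$. Now (\ref{rec}) shows that if $\mu$ and $\psi$ agree at $w$ and at $w^p$, then they agree at $w^{1/p}$.

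We prove by induction on $j\le J$ that $\mu=\psi$ on $E_j$. Let $j\ge1$. The space $E_j$ is spanned by the monomials $t^\alpha$ whose exponents $\alpha_i\ge0$ lie in $p^{-j}\mathbb Z$ and have sum at most $m/p^j$. Suppose first that all $\alpha_i<1$. As $m\ge rp^{J+1}$, both $w=t^{p\alpha}$ and $w^p$ lie in $E_{j-1}$, and therefore $\mu(t^\alpha)=\psi(t^\alpha)$. Every other spanning monomial arises from one of these by successive multiplications by the $t_i$, without leaving $E_j$. So (ii) of Lemma \ref{hom} completes the induction.

We now have $\lambda=s\psi$ on $Q$ and $\mu=\psi$ on $E$. Since $U=Q^\sharp(E)$ and $s\in\fp^*$, equation (\ref{real}) gives $\nu=s\psi$. The lemma follows.
\end{proof}

Let $\cX=\cX(\cF)$, let $\gg$ be its genus, and put $N=|\aut(\cX)|$. By (\ref{genus}) and Proposition \ref{aut},
$$p^u\le\gg\le p^{n+u+1},\qquad N\ge p^{n+u+\dim E}.$$
Choose first $J$ and then $m$ large. Lemma \ref{folner} gives $N>\gg^{2-\varepsilon}$, and $\gg\to\infty$ as $m\to\infty$.

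The coefficients of the polynomials in $\cF$ lie in $K^{\perf}$. Together with (\ref{moduli}) and Lemma \ref{detect}, this shows that
\begin{equation}\label{kappa}
\kappa(\cX)^{\perf}=\F(Z)^{\perf}.
\end{equation}
In particular, the closure of the point $[\cX]$ has dimension $d$.

Let $\cC$ be an irreducible component of $\cM_\gg(N)$ containing $[\cX]$. By Result \ref{resdm}, its geometric generic curve $\cX'$ has exactly $N$ automorphisms. By (ii) of Proposition \ref{deform} and Lemma \ref{unique}, $\cX'\cong\cX(\psi(\cF))$. Thus $\cX'$ is defined over a field of transcendence degree $d$, and $\dim\cC\le d$. Consequently $[\cX]$ is the generic point of $\cC$, and the function field of $\cC$ is $\kappa(\cX)$. Theorem \ref{thB} follows from (\ref{kappa}).

\section{Proof of Theorem \ref{thC}}\label{sec7}

Let $\omega_1,\omega_2,\ldots\in\K$ be algebraically independent over $\F K$. For large $m\ge m_1$ and for $k\ge0$, put
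$$U_k=W^{m+1}+\fp\omega_1+\cdots+\fp\omega_k,\qquad\cX_k=\cX(Q_0\oplus U_kx).$$
The spaces $Q_0\oplus U_kx$ are admissible, with $n=r+1$. Let $\gg_k$ be the genus of $\cX_k$, and put $N_k=|\aut(\cX_k)|$.

\begin{lemma}\label{count}
The space $V=\{w\mid Ww\subseteq U_k\}$ contains $W^m$ and does not depend on $k$. For $k\ge1$,
$$\gg_k=\ha(p^n-1)\,p^{h(m+1)+k},\qquad N_k=(p-1)\,p^{n+h(m+1)+k+v}.$$
\end{lemma}
\begin{proof}
If $w$ and $t_1w$ both lie in $U_k$, then no $\omega_i$ occurs in $w$, because $t_1\notin\fp$. Hence $V=\{w\mid Ww\subseteq W^{m+1}\}$. If $\tau U_k=U_k$, then $\tau\in\F$, and $\tau\omega_1\in U_k$ forces $\tau\in\fp$. The formulas follow from (\ref{genus}) and from (i) and (iv) of Proposition \ref{aut}.
\end{proof}

Since $v\ge h(m)$, Lemma \ref{count} gives
\begin{equation}\label{ratio}
N_1>\gg_1^2\,p^{-n-(h(m+1)-h(m))}.
\end{equation}
Here $h(m+1)-h(m)=O(m^{d-1})$, while $\log\gg_1$ has order of magnitude $m^d$. So there is a constant $c$, depending only on $W$, such that
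$$n+h(m+1)-h(m)\le c(\log\gg_1)^{1-1/d}\quad\mbox{for all large }m.$$

Let $\varphi$ be as in Theorem \ref{thC} for this $c$, and put $\rho_k=N_k/\varphi(\gg_k)$. By (\ref{ratio}), $\rho_1\ge1$ for large $m$. For $k\ge1$ we have $N_{k+1}=pN_k$ and $\gg_{k+1}=p\gg_k$. The hypotheses on $\varphi$ then give $\rho_{k+1}\ge\rho_k/p$ and $\rho_k\to0$. Take the largest $k$ with $\rho_k\ge1$. Then
$$N_k/p<\varphi(\gg_k)\le N_k.$$

Put $\gg=\gg_k$. Let $\cC$ be an irreducible component of $\cM_\gg(\varphi(\gg))$ containing $[\cX_k]$, and let $\cX'$ be its geometric generic curve. Since $|\aut(\cX')|>N_k/p$, part (i) of Proposition \ref{deform} applies. By Lemmas \ref{hom} and \ref{detect}, there is a field embedding $\psi$ of $K$ into $\kappa(\cX')^{\perf}=\F(\cC)^{\perf}$.

As $K$ is finitely generated, $\Phi^j\psi(K)\subseteq\F(\cC)$ for all large $j$. We may choose such a $j$ for which $\Phi^j\psi$ is the identity on $\fq$. Then $\Phi^j\psi$ extends to an $\F$-embedding of $\F(Z)=K\otimes_{\fq}\F$ into $\F(\cC)$. This is a dominant rational map from $\cC$ to $Z$. Since $\gg\to\infty$ as $m\to\infty$, Theorem \ref{thC} is proved.

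The curves $\cX_0$ also show how complicated the group $p(G)$ can be.

\begin{proposition}\label{groups}
To each finitely generated field $K$ of transcendence degree $d\ge1$ over $\fp$ one can attach a sequence of curves, with genus $\gg\to\infty$ and automorphism group $G$, such that
\begin{itemize}
\item[\rm(i)] $|G|\ge\gg^{2-o(1)}$, and for $d=1$ the ratio $|G|/\gg^2$ is bounded away from zero;
\item[\rm(ii)] curves attached to non-isomorphic fields have non-isomorphic groups $p(G)$.
\end{itemize}
\end{proposition}
\begin{proof}
Take the curves $\cX_0$ for all large $m$. By Proposition \ref{aut}, $p(G)=S$ has order at least $p^{n+h(m+1)+h(m)}$, while $\gg<p^{n+h(m+1)}$. This gives (i).

By (ii) of Proposition \ref{aut}, the abstract group $S$ determines $A$. Hence it determines $V=S/A$ and the $V$-module $\cF=\mathrm{Hom}(A,\fp)$. As $Q_0^\sharp(V)=U_0$, it also determines $U_0x=[\cF,V]$, the quotient $Q_0=\cF/U_0x$, and the pairing $Q_0\times V\to U_0$. All non-zero elements of $Q_0$ have degree $2$, so the set of realizations depends only on this pairing.

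To a realization attach the field generated over $\fp$ by the ratios $\lambda(f)/\lambda(f')$. Dividing $\mu$ and $\nu$ by $\mu(1)$ and applying Lemma \ref{hom}, we see that this is the fraction field of a quotient of $B$. The identity realization gives $K$, and a proper quotient of $B$ has transcendence degree less than $d$. Thus $K$ is determined, up to isomorphism, as the field of largest transcendence degree which arises in this way.
\end{proof}

\section{Examples for Theorem \ref{thC}}\label{examples}

The simplest case of the construction is $W=\fp+\fp t$ with $t$ transcendental. For $m\ge2$ it gives the curve
$$y_0^p-y_0=x^2,\qquad y_1^p-y_1=tx^2,\qquad z_i^p-z_i=t^ix\quad(0\le i\le m+1).$$
The translations which lift are those by polynomials in $t$ over $\fp$ of degree at most $m$. By (\ref{genus}) and Proposition \ref{aut},
$$\gg=\ha(p^2-1)p^{m+2},\qquad|\aut(\cX)|=(p-1)p^{2m+5}=\frac{4p(p-1)}{(p^2-1)^2}\,\gg^2.$$
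Its Sylow $p$-subgroup still lies in the range treated in \cite{ro}.

Next, let $Z$ be a non-singular plane curve of degree $e\ge4$ over $\fp$ with no non-trivial automorphism. Such curves exist for every $p$ and every $e\ge 4$ by \cite{po}. Let $\xi,\eta$ be its affine coordinate functions, and let $W$ be the span of $1,\xi,\eta$. Then $W$ is rigid. If $H$ is the divisor cut out by the line at infinity, then $W^m$ is the Riemann--Roch space of $mH$, and $h(m+1)-h(m)=e$ for $m\ge e-2$. The curve $\cX_0$ is the fibre product of
$$y_0^p-y_0=x^2,\qquad y_1^p-y_1=\xi x^2,\qquad y_2^p-y_2=\eta x^2$$
and of the curves $z^p-z=bx$, where $b$ runs over a basis of $W^{m+1}$. As the linear system of lines has no base point, $V=W^m$. Hence, for every $m\ge e-2$,
$$\gg=\ha(p^3-1)\,p^{h(m+1)},\qquad|\aut(\cX_0)|=\frac{4(p-1)\,p^{3-e}}{(p^3-1)^2}\,\gg^2.$$
By (\ref{ratio}), Theorem \ref{thC} holds for $Z$ with $c=3+e$. For $e=4$ this shows that, for infinitely many $\gg$, the locus $\cM_\gg(p^{-7}\gg^2)$ has a component which dominates a curve of genus three. Such a component is not unirational, whereas by Theorem \ref{thA} every component of $\cM_\gg(500\gg^2)$ is.

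\end{document}
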